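\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exam}[prop]{Example}
\newtheorem*{motques}{Motivating Question}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\Mbar}{\overline{\mathcal M}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Mor}{Mor}

\title{An enumerativity threshold for Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach to every complex Fano manifold $X$ a rational number $\tau(X)$, defined using only rational curves. We prove that the fixed-domain Gromov-Witten invariants of $X$ with point insertions are asymptotically enumerative in every genus if $\tau(X)>\dim X$, and in no genus if $\tau(X)<\dim X$. The first inequality is Zariski open in families, and it gives enumerativity once the number of points exceeds a linear function of the genus that depends only on $\dim X$. For toric Fano manifolds, and in dimension at most four, it is also necessary for asymptotic enumerativity to hold in all genera. For Fano threefolds we decide asymptotic enumerativity in each genus.
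\end{abstract}

\maketitle

\section{Introduction}

How many maps from a fixed pointed curve to a Fano manifold send the marked points to prescribed general points? Gromov-Witten theory gives a virtual answer, which can be computed in small quantum cohomology. Lian and Pandharipande \cite{LP} suggested that this answer is the true one in large degree. Beheshti, Lehmann, Lian, Riedl, Starr and Tanimoto \cite{BLLRST} found counterexamples, and asked which Fano manifolds do have this property.

In this paper we show that, apart from a borderline case, a single number answers the question for all Fano manifolds and all genera. We then compute this number in terms of the quantum cohomology of subvarieties.

\subsection{Fixed-domain GW invariants}

Let $X$ be a complex Fano manifold of dimension $n$. Suppose that $2g-2+m>0$, and let $\beta$ be a curve class with
\begin{equation}\label{eq:degree}
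-K_X\cdot\beta=n(m+g-1).
\end{equation}
The \emph{fixed-domain GW invariant}, or virtual Tevelev degree, is the virtual degree of
\[
\phi:\Mbar_{g,m}(X,\beta)\to\Mbar_{g,m}\times X^m .
\]
It is \emph{enumerative} if a general fiber of $\phi$ is a finite reduced set of maps with smooth domain. The invariant is then the cardinality of this set.

\begin{defi}[\cite{BLLRST}]
$X$ satisfies \emph{asymptotic enumerativity} in genus $g$ if, for all sufficiently large $m$, the invariant is enumerative for every $\beta$ satisfying \eqref{eq:degree}.
\end{defi}

As in \cite{LP}, we allow all curve classes $\beta$, nef or not.

\begin{motques}[{\cite[Question 8]{LP}, \cite[Section 1]{BLLRST}}]
Which Fano manifolds satisfy asymptotic enumerativity?
\end{motques}

\subsection{The threshold}

Consider a stable map whose domain stabilizes to a smooth pointed curve $(C,q_1,\dots,q_m)$. Its domain is $C$ with some rational trees attached. We call the restriction to $C$ the \emph{spine}, and we call a tree containing a marked point a \emph{tooth}.

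\begin{defi}\label{defi:tau}
For $m\ge3$, let $D(m)$ be the least anticanonical degree of a genus $0$ stable map that has $m$ teeth and lies over a general point of $\Mbar_{0,m}\times X^m$. The \emph{enumerativity threshold} of $X$ is
\[
\tau(X)=\lim_{m\to\infty}\frac{D(m)}{m}.
\]
\end{defi}

We will see that the limit exists and is finite. Our main result is the following.

\begin{theo}\label{theo:main}
Let $X$ be a Fano manifold of dimension $n$, and write $\tau=\tau(X)$.
\begin{enumerate}
\item If $\tau>n$, then $X$ satisfies asymptotic enumerativity in every genus. More precisely, with $\kappa=\tau/(\tau-n)$, the invariants are enumerative whenever
\[
m\ge \kappa g+n\kappa^2+1 .
\]
\item If $\tau<n$, then asymptotic enumerativity fails in every genus.
\item If $\tau=n$, and either $n\le4$ or $X$ is toric, then it fails in some genus.
\end{enumerate}
\end{theo}

In particular the property is independent of the genus when $\tau\ne n$. It can depend on the genus when $\tau=n$; see Theorem \ref{theo:threefold}.

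\begin{rema}
We do not settle the case $\tau=n\ge5$ in general. Proposition \ref{prop:border} treats it in all dimensions under a hypothesis on odd cohomology. We expect that (3) holds for every Fano manifold.
\end{rema}

\subsection{Computing the threshold}

Let $\nu:V\to X$ be a morphism from a smooth projective variety. For $p\in X$ and $d\ge1$, let $V_d(p)$ be the set of $x\in V$ such that $\nu(x)$ and $p$ lie on a nonconstant genus $0$ stable map to $X$ of anticanonical degree at most $d$. A \emph{type} on $V$ is a pair $(d,y)$, where $y\in H^*(V,\QQ)$ is the class of an irreducible component of $V_d(p)$ for general $p$.

The degree against $-\nu^*K_X$ defines a valuation on the Novikov ring of $V$. The \emph{slope} $s(y)\in\QQ_{\ge0}\cup\{\infty\}$ is the least valuation of an eigenvalue of quantum multiplication by $y$; see Section \ref{sect:quantum}.

\begin{theo}\label{theo:formula}
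Let $X$ be a Fano manifold of dimension $n$.
\begin{enumerate}
\item For every $m>n$ we have $\dfrac{D(m)}{m}\le\tau(X)\le\dfrac{D(m)}{m-n}$.
\item We have $\tau(X)=\min\,(d+s(y))$, where the minimum is over all $V\to X$ and all types $(d,y)$ on $V$. It is attained on a resolution of a rationally connected subvariety of $X$. In particular $\tau(X)$ is rational.
\end{enumerate}
\end{theo}

\begin{coro}\label{coro:open}
The condition $\tau(X)>n$ is Zariski open in smooth families of Fano $n$-folds. There is an integer $m_n$, depending only on $n$, such that it is equivalent to the single inequality $D(m_n)>nm_n$. When it holds, the constant in Theorem \ref{theo:main}(1) satisfies $\kappa\le nm_n+1$.
\end{coro}

\begin{exam}
Every tooth in $\PP^n$ has degree at least $n+1$, and constant spines give $\tau(\PP^n)=n+1$. The two families of counterexamples in \cite[Propositions 1.7 and 1.8]{BLLRST} correspond to two simple choices of $V$.

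For a conical Fano manifold of index $r$ with free curves of anticanonical degree $tr$, take $V$ to be the vertex. This gives $\tau\le(t+1)r$.

For a Fano bundle $\PP(\cO\oplus\bigoplus\cO(a_i))$ over $\PP^k$ with all $a_i\ge0$, take $V$ to be the section given by the trivial quotient. Lines in the fibers and the class of a point give $\tau\le n+1-\frac{k}{k+1}\sum a_i$. This is less than $n$ when $k\ge2$ and $\sum a_i\ge2$.
\end{exam}

\subsection{Fano threefolds}

By \emph{lines} and \emph{conics} we mean rational curves of anticanonical degree $1$ and $2$. Let $W$ be an irreducible surface in a Fano threefold $X$. We call $W$ a \emph{plane} or a \emph{quadric} if its normalization, polarized by $-K_X$, is a plane or a quadric in $\PP^3$ polarized by $\cO(1)$. We call $W$ a \emph{cone} if it is swept out by lines through one point. For example, exceptional divisors of type E5 are planes, and those of types E3 and E4 are quadrics. We say that $W$ is \emph{visible} if $W\cdot T>0$ for some free conic $T$.

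\begin{theo}\label{theo:threefold}
Let $X$ be a smooth Fano threefold.
\begin{enumerate}
\item If $X$ contains a visible plane, then $\tau(X)=8/3$ and asymptotic enumerativity fails in every genus.
\item If $X$ contains a visible quadric or a visible cone, but no visible plane, then $\tau(X)=3$. All genus $0$ invariants are enumerative, and asymptotic enumerativity fails in every positive genus.
\item In all other cases $\tau(X)>3$, and asymptotic enumerativity holds in every genus.
\end{enumerate}
\end{theo}

\subsection{History}

Asymptotic enumerativity was proved for Grassmannians in \cite{BDW}, for homogeneous spaces and hypersurfaces of very low degree in \cite{LP}, and for del Pezzo surfaces and the blow-up of $\PP^n$ at a point in \cite{CL}. The general sufficient condition in \cite{LP} assumes a bound on $h^1(f^*T_X)$ for all maps $f$, together with a restriction on the rational curves in $X$. Besides its counterexamples, \cite{BLLRST} treats many more hypersurfaces, as well as Fano threefolds with no divisor swept out by lines. For the remaining threefolds it gives constraints and examples, but no criterion. Cela and Doan \cite{CD} proved a symplectic version of the Lian--Pandharipande speculation, in which the almost complex structure is generic.

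We use several ideas from earlier work. Moving the marked points onto rational tails is a device of \cite[Section 5]{BLLRST}, and our treatment of threefolds follows the division into cases in \cite[Section 4]{BLLRST}. Lemma \ref{lemm:vanishing} extends \cite[Proposition 13]{LP} to arbitrary incidence conditions. The volume estimate in Proposition \ref{prop:center} is the classical one from the boundedness of Fano manifolds \cite{Nad,KMM}.

The main difficulty is that we have no control over the dimensions of spaces of non-free curves on $X$. We avoid it by passing to a subvariety $Z$ of least dimension that contains spines of asymptotically minimal total degree. We prove that all subvarieties of smaller dimension are uniformly less efficient. It follows that every efficient spine is unobstructed on a resolution of $Z$, and so is detected by the Gromov-Witten theory of that resolution.

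\section{Background}

Throughout, $X$ is a complex Fano manifold of dimension $n$, and $L=-K_X$. Unless stated otherwise, degree means $L$-degree, also for curves on a variety mapping to $X$. The letter $C$ denotes a smooth connected projective curve of genus $g$.

\subsection{Notation}

For $x,p\in X$, let $c(x,p)$ be the least degree of a nonconstant genus $0$ stable map whose image contains $x$ and $p$. It is finite because $X$ is rationally connected \cite{Cam,KMM}. The sets $\{c\le d\}$ are closed by properness of the spaces of stable maps. They cover $X\times X$, so $c$ is bounded. Let $c_0$ be the function equal to $0$ on the diagonal and to $c$ elsewhere. If $x$ and $x'$ lie on a genus $0$ stable map of degree $e$, then
\begin{equation}\label{eq:triangle}
c(x,p)\le c(x',p)+e,\qquad c_0(x,p)\le c_0(x',p)+e .
\end{equation}

Let $B_m(C)\subset(C\times X)^m$ be the set of tuples $b=(q_i,p_i)_i$ with the $q_i$ distinct. The \emph{weight} of a possibly constant map $f:C\to X$ at $b$ is
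\[
w(f)=\deg f+\sum_i c(f(q_i),p_i).
\]
This is the least degree of a stable map with spine $f$ and $m$ teeth whose marked points map to the $p_i$. We define $w^0(f)$ in the same way using $c_0$. The weight of a map to a variety over $X$ is that of its composite to $X$. Suppose that a stable map of degree $e$ stabilizes to $(C,q_1,\dots,q_m)$ and sends its marked points to $x_1,\dots,x_m$. By \eqref{eq:triangle}, its spine $f$ satisfies
\begin{equation}\label{eq:spine}
w(f)\le e+\sum_i c(x_i,p_i),\qquad w^0(f)\le e+\sum_i c_0(x_i,p_i).
\end{equation}

A \emph{dominant family} of maps to a variety $Z$ consists of a smooth irreducible variety $S$, a dominant morphism $S\to B_m(C)$, and a morphism $F:S\times C\to Z$. Its weight is that of a general member. It \emph{sweeps out} the closure of the image of $F$. A constructible set of pairs $(f,b)$ that dominates $B_m(C)$ contains a dominant family. Thus, to prove a constructible property for all maps in a bounded family over a general $b$, it suffices to prove it for the general member of each dominant family.

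The standard properties of free curves \cite[II.3]{Kol} give the following facts. Rational curves of bounded degree through a general point are free. Free curves of degree $e$ through a fixed point sweep out a set of dimension at most $e-1$. Consequently, for general $p$:
\begin{itemize}
\item[(F1)] $X_1(p)$ is empty, and $X_2(p)$ is a finite union of free conics through $p$, which misses any closed subset of codimension at least $2$ fixed in advance;
\item[(F2)] each component of $X_3(p)$ either has dimension at most $2$ or lies in the union of all lines, which is a proper closed subset of $X$.
\end{itemize}

\subsection{Deformations}\label{sect:deform}

Let $\nu:V\to X$ be a morphism from a smooth projective variety. We only need types with $d\le\max c$, and there are finitely many of these. By spreading out from the geometric generic point of $X$, choose a dense open $U\subset X$ and a finite stratification of $V\times U$ with the following properties.
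\begin{itemize}
\item Each stratum is smooth over $U$, and $c$ and $c_0$ are constant on it.
\item For $p\in U$, each irreducible component of each $V_d(p)$ is a union of connected components of fibers of strata.
\item The same types occur for all $p\in U$.
\end{itemize}
When $V=X$ we take the diagonal to be a stratum, and we put $X_0(p)=\{p\}$.

Let $f:C\to V$ be a map and let $b\in B_m(C)$ have all $p_i\in U$. Let $\Sigma_i$ be the stratum containing $(f(q_i),p_i)$, and let $N_i$ be the normal space in $V$, at $f(q_i)$, to the fiber of $\Sigma_i$ over $p_i$. Define a vector bundle $E_f$ by
\[
0\to E_f\to f^*T_V\to\bigoplus_i N_i\to0,
\]
with $N_i$ supported at $q_i$. If $H^1(E_f)=0$, then $\chi(E_f)\ge0$, that is,
\begin{equation}\label{eq:chi}
-K_V\cdot f_*[C]\ \ge\ (g-1)\dim V+\sum_i\dim N_i .
\end{equation}

\begin{lemm}\label{lemm:deform}
Suppose that $H^1(E_f)=0$. Then the scheme of pairs $(f',b')$ with $(f'(q'_i),p'_i)\in\Sigma_i$ for all $i$ is smooth over $B_m(C)$ at $(f,b)$, of relative dimension $\chi(E_f)$. The same holds when $C$ varies in a smooth family.
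\end{lemm}

\begin{proof}
The hypothesis says that $H^1(f^*T_V)=0$ and that $H^0(f^*T_V)\to\bigoplus N_i$ is surjective. The first condition makes the space of maps smooth over the parameters. The second makes evaluation transverse to the $\Sigma_i$ within the fiber over $b$.
\end{proof}

\begin{lemm}\label{lemm:vanishing}
The general member $f$ of a dominant family of maps $C\to V$ satisfies $H^1(E_f)=0$ in each of the following cases:
\begin{enumerate}
\item $C=\PP^1$ and the family sweeps out $V$;
\item $V=X$ and $f(q_i)=p_i$ for at least $g+1$ indices $i$.
\end{enumerate}
In case (1) the bundle $f^*T_V$ is globally generated.
\end{lemm}

\begin{proof}
By Serre duality, an element of $H^1(E_f)^*$ is a section $\omega$ of $f^*\Omega_V\otimes K_C(\sum q_i)$ whose residue at each $q_i$ lies in $N_i^*$. A tangent vector $u$ to $S$ at $f$ gives a section $\sigma_u\in H^0(f^*T_V)$. By generic smoothness $S\to B_m(C)$ is a submersion at $f$. Hence the tangent space of $S$ is spanned by vectors $u$ that move at most one of the pairs $(q_i,p_i)$. For such a $u$ and for $j\ne i$, the vector $\sigma_u(q_j)$ is tangent to the fiber of $\Sigma_j$. So the $1$-form $\omega(\sigma_u)$ has at most one pole, which is simple. By the residue theorem it is holomorphic.

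In case (1) it follows that $\omega(\sigma_u)=0$ for all $u$. We may replace $S$ by $S\times\mathrm{PGL}_2$, with the second factor acting by reparametrization. Evaluation at any point of $\PP^1$ is then dominant, so the $\sigma_u$ generate $f^*T_V$ generically. Thus $\omega=0$, and $f^*T_V$ is globally generated.

In case (2), say $f(q_i)=p_i$ for $i\le g+1$. For such an $i$ we can move only $p_i$, and then $\sigma_u(q_i)$ is arbitrary. Therefore $\omega$ has no pole at $q_1,\dots,q_{g+1}$. If $u$ moves only $p_1$, the holomorphic form $\omega(\sigma_u)$ vanishes at the $g$ general points $q_2,\dots,q_{g+1}$, so it is zero. These $\sigma_u$ generate $f^*T_X$ at $q_1$, and again $\omega=0$.
\end{proof}

\begin{lemm}\label{lemm:forget}
Let $\mathcal L$ be a line bundle on $C$ with $H^1(f^*T_V\otimes\mathcal L)=0$. After forgetting at most $h^1(E_f\otimes\mathcal L)$ suitable pairs $(q_i,p_i)$, the new bundle $E'_f$ satisfies $H^1(E'_f\otimes\mathcal L)=0$.
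\end{lemm}

\begin{proof}
The images of the $N_i\otimes\mathcal L$ span $H^1(E_f\otimes\mathcal L)$. Forgetting a set of pairs replaces this space by its quotient by the corresponding images.
\end{proof}

\begin{lemm}\label{lemm:cover}
Let $f:\PP^1\to V$ and $b\in B_m(\PP^1)$ satisfy $H^1(E_f)=0$. Suppose that either
\begin{itemize}
\item $f^*T_V$ is globally generated, $C=\PP^1$ and $j=1$; or
\item $f^*T_V$ is ample, $C$ is arbitrary and $j=2$.
\end{itemize}
If $m>jn$ and $l\ge2g+1$, then over a general point of $B_{l(m-jn)}(C)$ there is a map $C\to V$ of degree $l\deg f$ and weight at most $l\,w(f)$.
\end{lemm}

\begin{proof}
The summands of $E_f$ have degree at least $-1$, so $h^1(E_f(-j))\le j\dim V$. We will only apply the lemma when $\dim V\le n$, which we assume here. By Lemma \ref{lemm:forget} we can forget $jn$ pairs so that all summands of $E'_f$ have degree at least $j-1$.

Choose a cover $\pi:C\to\PP^1$ of degree $l$ that is unbranched over the $q_i$. Mark every preimage of each remaining $q_i$, and assign to it the point $p_i$. Then $E_{f\circ\pi}=\pi^*E'_f$, which has no $H^1$. Now apply Lemma \ref{lemm:deform}, noting that $c$ is constant on strata.
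\end{proof}

\subsection{Quantum cohomology}\label{sect:quantum}

Let $\Lambda$ be the ring of formal sums $\sum a_\alpha Q^\alpha$, where $a_\alpha\in\QQ$ and $\alpha$ runs over the effective numerical curve classes of $V$. It is an integral domain. The small quantum product $*$ is defined on $H^*(V,\QQ)\otimes\Lambda$. For even classes $y_i$, write $\langle y_1,\dots,y_m\rangle_{g,\alpha}$ for the Gromov-Witten invariant of $V$ with fixed stabilized domain. The splitting axioms give
\begin{equation}\label{eq:tqft}
\sum_\alpha\langle y_1,\dots,y_m\rangle_{g,\alpha}Q^\alpha=\int_V\mathsf e^{*g}*y_1*\dots*y_m ;
\end{equation}
see \cite{Beh,BP}. Here $\mathsf e$ is the quantum Euler class: $\int_V\mathsf e*a$ is the supertrace of multiplication by $a$. In particular, for $g\ge1$ the expression \eqref{eq:tqft} vanishes if some $y_i$ is nilpotent.

If an invariant is nonzero, then for every pointed curve there is a stable map of class $\alpha$ with that stabilization. Whenever $y_i$ is the class of a subvariety $Y_i$, we may also require the $i$th marked point to map into $Y_i$. We need a partial converse.

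\begin{lemm}\label{lemm:positive}
Let $m\ge3$, let $b\in B_m(C)$ have all $p_i\in U$, and let $Y_i$ be an irreducible component of $V_{d_i}(p_i)$. Let $M$ be the space of stable maps to $V$ of class $\alpha$ that stabilize to $(C,q_1,\dots,q_m)$ and send the $i$th marked point into $Y_i$ for all $i$. Suppose that $M$ is nonempty and consists of maps $f:C\to V$ with $H^1(E_f)=0$. Then
\[
\langle[Y_1],\dots,[Y_m],A^j\rangle_{g,\alpha}>0
\]
for $A$ ample and $j=\dim M$.
\end{lemm}

\begin{proof}
Near $M$, the fixed-domain moduli space is the unobstructed scheme $\Mor(C,V)$, so its virtual class is its fundamental class. Our choice of stratification gives $\dim N_i\ge\codim Y_i$ at each point of $M$. By Lemma \ref{lemm:deform}, applied to each tuple of strata, $M$ has at most the expected dimension. So the intersection with $\prod Y_i$ is proper, and it is an effective cycle of pure dimension $j$ with support $M$ \cite[Proposition 7.1]{Ful}.

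Now $M$ is proper. By the rigidity lemma, evaluation at a further point of $C$ contracts no curve of $M$, so it is finite. The pullback of $A^j$ therefore has positive degree on this cycle.
\end{proof}

For $a$ in $\Lambda$ or in $H^*(V,\QQ)\otimes\Lambda$, let $v(a)$ be the least $L$-degree of a class $\alpha$ appearing in $a$, with $v(0)=\infty$. Since $\nu^*L$ is nef, $v\ge0$ and $v(a*a')\ge v(a)+v(a')$. On $\Lambda$ the function $v$ is a valuation, and we extend it to an algebraic closure of the fraction field.

Let $h=\dim H^*(V,\QQ)$, and let $T^h+a_1T^{h-1}+\dots+a_h$ be the characteristic polynomial of multiplication by an even class $y$. The least valuation of a root is
\[
s(y)=\min_i v(a_i)/i\in\QQ_{\ge0}\cup\{\infty\}.
\]
If $s(y)=\infty$, then $y^{*h}=0$. Otherwise
\begin{equation}\label{eq:slope}
(j-h)\,s(y)\le v(y^{*j})\le j\,s(y)\qquad\text{for all }j\ge0 .
\end{equation}
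The first inequality follows by induction on $j$ from the Cayley--Hamilton theorem. For the second, all matrix entries of multiplication by $y^{*j}$ have valuation at least $v(y^{*j})$, and hence so do its eigenvalues.

\section{The threshold}

\subsection{Degenerating the spine}

In the next lemma each index $i$ is assigned one of the functions $c$ and $c_0$, and weights are computed accordingly.

\begin{lemm}\label{lemm:degen}
Let $\cW\subset C\times X$ be closed, with fibers $W_z$ for $z\in C$. Let $B\subset B_m(C)$ be the set of $b$ over which some map with graph in $\cW$ has weight at most $K$.
\begin{enumerate}
\item $B$ is closed. The same holds when $X$ and $\cW$ vary in a smooth family of Fano manifolds.
\item Suppose that $B=B_m(C)$. Let $I\sqcup J=\{1,\dots,m\}$ and let $z\ne z'$ be points of $C$. Then for any $b_I\in B_{|I|}(\PP^1)$ and $b_J\in B_{|J|}(\PP^1)$ there are maps $\PP^1\to W_z$ and $\PP^1\to W_{z'}$ whose weights at $b_I$ and $b_J$ sum to at most $K$.
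\end{enumerate}
\end{lemm}

\begin{proof}
Consider a family of nodal curves over a discrete valuation ring, with smooth generic fiber and with disjoint sections $q_i$ in the smooth locus. Suppose we are given sections $p_i$ of the target, and a map of weight at most $K$ on the generic fiber. Resolve the indeterminacy of this map.

The fiber of the resolution over the specialization of $q_i$ is a point or a tree of rational curves. It meets both the strict transform of the section and that of the special fiber, and these trees are disjoint for different $i$. The functions $c$ and $c_0$ do not increase under specialization. Since $L$ is nef, the degrees of the trees and of the original components of the special fiber sum to at most the generic degree. By \eqref{eq:triangle}, the maps on the original components therefore have total weight at most $K$.

This shows that the constructible set $B$ is stable under specialization, which proves (1). For (2), blow up $z$ and $z'$ in the special fiber of $C\times\operatorname{Spec}\CC[[t]]$. Choose sections that specialize to the configurations $b_I$ and $b_J$ on the two exceptional curves. After a finite base change, the generic fiber carries a map of weight at most $K$ with graph in $\cW$. The limiting maps on the exceptional curves have the required properties.
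\end{proof}

For a nonempty closed subset $Z\subset X$, let $D_Z(m)$ be the least weight $w(f)$ of a map $f:\PP^1\to Z$ over a general point of $B_m(\PP^1)$. Then $D_X=D$, which also defines $D(m)$ for $m<3$. By Lemma \ref{lemm:degen},
\[
D_Z(m+m')\ge D_Z(m)+D_Z(m').
\]
Constant maps show that $D_Z(m)\le m\max c$. By Fekete's lemma the limit
\[
\tau_Z=\lim_m D_Z(m)/m=\sup_m D_Z(m)/m
\]
exists and is finite. We have $\tau_Z\ge\tau_X=\tau$, and $\tau_Z$ is the minimum of the thresholds of the irreducible components of $Z$.

\begin{prop}\label{prop:twosided}
For all $Z$ and $m$ we have $\tau_Z(m-n)\le D_Z(m)\le\tau_Z\,m$.
\end{prop}

\begin{proof}
Only the first inequality remains, and we may assume $m>n$. Take a dominant family of maps $\PP^1\to Z$ of weight $D_Z(m)$, and let $V$ be a resolution of the variety it sweeps out. The rational map $S\times\PP^1\dashrightarrow V$ is defined in codimension $1$, so the family lifts to $V$ after shrinking $S$. Lemmas \ref{lemm:vanishing}(1) and \ref{lemm:cover} give $D_Z(l(m-n))\le l\,D_Z(m)$ for all $l\ge1$. Divide by $l$ and let $l\to\infty$.
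\end{proof}

This proves Theorem \ref{theo:formula}(1).

\begin{lemm}\label{lemm:closed}
Let $\mathcal X\to T$ be a smooth projective family of Fano manifolds, and let $\mathcal Z\subset\mathcal X$ be closed and surjective over $T$. Then the sets $\{t:D_{Z_t}(m)\le K\}$ and $\{t:\tau_{Z_t}\le a\}$ are closed in $T$.
\end{lemm}

\begin{proof}
The relative space $B_m(\PP^1)$ is smooth over $T$. The complement of the first set is the image of an open subset of this space by Lemma \ref{lemm:degen}(1), so it is open. The second set is $\bigcap_m\{t:D_{Z_t}(m)\le am\}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:open}]
Openness follows from Lemma \ref{lemm:closed}. By \cite{KMM}, all Fano $n$-folds occur in one family over a base of finite type. In this base, the closed sets $F_m=\{D(m)\le nm\}$ satisfy $F_{lm}\subset F_m$ by superadditivity, and their intersection is $\{\tau\le n\}$. By Noetherianity the intersection equals $F_{m_n}$ for some $m_n$. Outside this set $\tau\ge n+1/m_n$, which gives the bound on $\kappa$.
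\end{proof}

\subsection{Centers}

\begin{defi}
A \emph{center} of $X$ is an irreducible closed subvariety $Z$ of least dimension among those with $\tau_Z=\tau$.
\end{defi}

Centers exist, since $\tau_X=\tau$. A priori, subvarieties of smaller dimension and growing degree could have thresholds tending to $\tau$. We now rule this out.

\begin{lemm}\label{lemm:transitive}
Let $Z\subset X$ be irreducible of dimension $k$, and let $\tau'>0$ be such that $\tau_W\ge\tau'$ whenever $\dim W<k$. Let $N\ge1$, and let $S$ be a dominant family of maps $\PP^1\to Z$ of weight $K<\tau'(m-nN)$. Then there are distinct points $z_1,\dots,z_N\in\PP^1$ at which the evaluation map $S\to Z^N$ is dominant.
\end{lemm}

\begin{proof}
By induction choose $z_1,\dots,z_{N-1}$. Shrink $S$ so that the weight is constant and the maps to $B_m(\PP^1)$ and to $Z^{N-1}$ are smooth. Let $S'$ be a component of a nonempty fiber over $Z^{N-1}$.

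A tangent space of $S'$ maps to a subspace of codimension at most $n(N-1)$ in the tangent space of $(\PP^1\times X)^m$. The quotient by this subspace is spanned by the tangent spaces of at most $n(N-1)$ of the $m$ factors. After forgetting $n(N-1)$ pairs, $S'$ is therefore a dominant family.

Let $\cW\subset\PP^1\times Z$ be the closure of the union of the graphs of the members of $S'$. For each $z\in\PP^1$, Lemma \ref{lemm:degen} and Proposition \ref{prop:twosided} give
\[
K\ge D_{W_z}(m-n(N-1))\ge\tau_{W_z}(m-nN).
\]
Thus $\tau_{W_z}<\tau'$, which forces $W_z=Z$. Hence $\cW=\PP^1\times Z$, and evaluation at a general point $z_N$ is dominant on $S'$. So $S\to Z^N$ is a submersion at a general point of $S'$.
\end{proof}

\begin{prop}\label{prop:center}
Let $Z$ be a center and let $V\to Z$ be a resolution.
\begin{enumerate}
\item There is $\tau'>\tau$ such that $\tau_W\ge\tau'$ whenever $\dim W<\dim Z$.
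\item Fix $N\ge1$ and let $m$ be sufficiently large. Then every dominant family of maps $\PP^1\to Z$ of weight at most $\tau m$ sweeps out $Z$. The lift $f$ to $V$ of its general member has $H^1(E_f)=0$, and all summands of $f^*T_V$ have degree at least $N-1$.
\item $V$ is rationally connected.
\end{enumerate}
\end{prop}

\begin{proof}
Let $k$ be the least integer with $\inf\{\tau_W:\dim W\le k\}=\tau$. Choose $\tau'>\tau$ with $\tau_W\ge\tau'$ whenever $\dim W<k$. For (1) it suffices to show that the infimum is attained, since then $\dim Z=k$.

Fix $\tau''\in(\tau,\tau')$ and an integer $m$ with $\tau''m<\tau'(m-2n)$. Put $K=\lfloor\tau''m\rfloor$. Let $W$ be irreducible of dimension $k$ with $\tau_W\le\tau''$, so that $D_W(m)\le K$. By Lemma \ref{lemm:transitive}, maps $\PP^1\to W$ of degree at most $K$ through a general point $x$ cover a dense subset of $W$. A section of $jL|_W$ vanishing to order greater than $jK$ at $x$ vanishes on all these curves, so it is zero. Hence $h^0(W,jL)\le\binom{jK+k}{k}$, and $L^k\cdot W\le K^k$.

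All such $W$ are therefore parametrized by the projective Chow scheme of nonzero effective $k$-cycles of degree at most $K^k$. In this scheme, the loci where the support has threshold at most $\tau+1/j$ are nonempty, and they are closed by Lemma \ref{lemm:closed}. They decrease with $j$, so they have a common point. A component of the corresponding cycle has threshold $\tau$. This proves (1).

For large $m$ we have $\tau m<\tau'(m-nN)$, so Lemma \ref{lemm:transitive} applies to every family in (2). Such a family sweeps out $Z$ and lifts to $V$ after shrinking. Lemma \ref{lemm:vanishing} gives $H^1(E_f)=0$. By generic smoothness $H^0(f^*T_V)$ surjects onto the sum of $N$ fibers of $f^*T_V$, which gives the bound on the summands.

Such families exist because $D_Z(m)\le\tau m$. Taking $N=2$ shows that $V$ is a point or contains a very free curve, which proves (3).
\end{proof}

\subsection{The formula for the threshold}

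\begin{proof}[Proof of Theorem \ref{theo:formula}(2)]
Let $(d,y)$ be a type on some $V\to X$, with $s(y)$ finite. By \eqref{eq:slope} and \eqref{eq:tqft}, for each $m\ge3$ there are a cohomology class $\gamma$ and a curve class $\alpha$ of degree at most $m\,s(y)$ such that $\langle y,\dots,y,\gamma\rangle_{0,\alpha}\ne0$, with $m$ insertions of $y$. For general $b$, choose components $Y_i\subset V_d(p_i)$ of class $y$. There is a stable map of class $\alpha$ sending the marked points into the $Y_i$. By \eqref{eq:spine} its spine has weight at most $m(d+s(y))$. Hence
\begin{equation}\label{eq:upper}
\tau\le d+s(y).
\end{equation}

Now let $V$ be a resolution of a center, and fix an ample divisor $A$ on $V$. Take $m$ large and $b\in B_m(\PP^1)$ very general. By Proposition \ref{prop:center}(2), applied in each of the countably many curve classes of $V$, there exist maps $\PP^1\to V$ of weight at most $\tau m$, and all of them have $H^1(E_f)=0$.

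Among these choose $f$ of least $A$-degree. Let $\alpha$ be its class, put $d_i=c(\nu f(q_i),p_i)$, and let $Y_i$ be a component of $V_{d_i}(p_i)$ through $f(q_i)$. Consider the space $M$ of Lemma \ref{lemm:positive}, which contains $f$. By \eqref{eq:spine}, the spine of any member of $M$ has weight at most $w(f)$. By minimality this spine has $A$-degree at least $A\cdot\alpha$, so no trees are attached to it. Lemma \ref{lemm:positive} therefore applies, and gives
\[
v([Y_1]*\dots*[Y_m])+\sum_i d_i\ \le\ w(f)\ \le\ \tau m .
\]

Let $\mu$ be the minimum of $d+s(y)$ over the types on $V$, and let $J$ be the number of types. The number $\mu$ is finite, since $V_d(p)=V$ for $d=\max c$. By \eqref{eq:slope}, every type satisfies $v(y^{*j})+dj\ge(j-h)\mu$ for all $j\ge0$; this also holds if $y$ is nilpotent. Grouping the $Y_i$ by type, we obtain $(m-hJ)\mu\le\tau m$. Letting $m\to\infty$ gives $\mu\le\tau$, and so $\mu=\tau$.
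\end{proof}

\begin{rema}
The same maps explain the role of the Fujita invariant, discussed in \cite[Remark 1.11]{BLLRST}. Suppose that the center has positive dimension, and put $a=a(V,\nu^*L)$. Since $f$ is free on $V$, \eqref{eq:chi} gives
\[
\sum_i\codim Y_i-n\le -K_V\cdot\alpha\le a\deg f\le a\sum_i(\tau-d_i).
\]
Letting $m\to\infty$, we find a type $(d,[Y])$ with $d+(\codim Y)/a\le\tau$. So $\tau$ can be small because of a large Fujita invariant, because of a large set $V_d(p)$, or through a combination of the two.
\end{rema}

\section{Failure of asymptotic enumerativity}

\subsection{Below the threshold}

Let $\rho$ be the greatest common divisor of the degrees of the rational curves on $X$. The following lemma adjusts a degree so that \eqref{eq:degree} holds exactly.

\begin{lemm}\label{lemm:pad}
There is a constant $N_0$, depending only on $X$, with the following property. Fix $g$. Suppose that for arbitrarily large $m$, for general $C$ and general $b\in B_m(C)$, there is a map $f:C\to X$ with $\rho\mid\deg f$ and $w(f)\le n(m+g-1)-N_0$. Then asymptotic enumerativity fails in genus $g$.
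\end{lemm}

\begin{proof}
Choose finitely many rational curves whose degrees have greatest common divisor $\rho$. Any point can be joined to all of them by a genus $0$ curve of bounded degree, and we can then attach any number of copies of each. So every sufficiently large multiple of $\rho$ is the degree of a genus $0$ stable map through any given point, with a bound independent of the point.

Attach teeth to $f$ to obtain a stable map of degree $w(f)$, which is a multiple of $\rho$. Erase fewer than $\rho$ markings, keeping their trees, so that the number $m'$ of remaining markings satisfies $\rho\mid m'+g-1$. Then $n(m'+g-1)-w(f)$ is a multiple of $\rho$ and is at least $N_0-n\rho$. If $N_0$ is large, we can attach an unmarked tree of exactly this degree.

We obtain a reducible stable map of degree $n(m'+g-1)$ over a general point of $\Mbar_{g,m'}\times X^{m'}$. There are only finitely many effective classes of this degree, so for one of them the invariant is not enumerative.
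\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}(2)]
Let $V$ be a resolution of a center, and fix a large $m$ with $\tau m<n(m-2n)$. Proposition \ref{prop:center} gives $f:\PP^1\to V$ of weight at most $\tau m$, with $H^1(E_f)=0$ and $f^*T_V$ ample. By Lemma \ref{lemm:cover}, for every $C$ and all large $l$ there is a map of degree $l\deg f$ and weight at most $l\tau m$ over a general point of $B_{l(m-2n)}(C)$. The difference $nl(m-2n)-l\tau m$ tends to infinity with $l$, so Lemma \ref{lemm:pad} applies in every genus.
\end{proof}

\subsection{At the threshold}

\begin{prop}\label{prop:border}
Suppose that $\tau=n$, and that some center has a resolution $V$ with no odd rational cohomology. Then asymptotic enumerativity fails in genus $1$. The hypothesis on $V$ holds if the centers have dimension at most $2$, or if $X$ is toric.
\end{prop}

\begin{proof}
By the proof of Theorem \ref{theo:formula}, there is a type $(d,y)$ on $V$ with $d+s(y)=n$. Let $\lambda_1,\dots,\lambda_h$ be the eigenvalues of multiplication by $y$, with $v(\lambda_1)=s(y)$. As there is no odd cohomology, \eqref{eq:tqft} with $m$ insertions reads
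\[
\sum_\alpha\langle y,\dots,y\rangle_{1,\alpha}Q^\alpha=\lambda_1^m+\dots+\lambda_h^m .
\]
The residue field of $v$ has characteristic $0$. By the Vandermonde determinant, the residue of $\sum_i(\lambda_i/\lambda_1)^m$ is nonzero for infinitely many $m$. For such $m$, for every genus $1$ curve $C$ and for general $b$, there is thus a stable map of degree exactly $m\,s(y)$ sending the marked points into components $Y_i\subset V_d(p_i)$ of class $y$.

We have $Y_i\not\subset V_{d-1}(p_i)$, since otherwise $(d-1,y)$ would be a type, contradicting \eqref{eq:upper}. So a general point of $Y_i$ is joined to $p_i$ by a genus $0$ stable map of degree exactly $d$. By properness the same is true of every point of $Y_i$. Composing with $\nu$, attaching these teeth and stabilizing gives a reducible stable map of degree $nm$, as required by \eqref{eq:degree}.

A rationally connected manifold of dimension at most $2$ has no odd cohomology. Suppose finally that $X$ is toric, and let $Z$ be a center. All torus translates of $Z$ have threshold $\tau$. By Borel's theorem, the closure of the orbit of $[Z]$ in the Chow scheme contains a fixed point. By Lemma \ref{lemm:closed}, a component of this cycle is again a center. It is torus invariant, hence a smooth toric variety, and so has no odd cohomology.
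\end{proof}

In general the genus $1$ invariant is a supertrace, and its leading terms could cancel. This is what prevents us from proving Theorem \ref{theo:main}(3) for all $X$. For fourfolds we can use curves of large genus instead.

\begin{proof}[Proof of Theorem \ref{theo:main}(3)]
The case $n=3$ is contained in Theorem \ref{theo:threefold}, whose proof does not use the present statement. By Proposition \ref{prop:border}, it remains to treat $n=\tau=4$ with a center $Z$ of dimension $3$ or $4$. For each large $m$, let $f_m:\PP^1\to V$ be a map of weight at most $4m$ as in Proposition \ref{prop:center}(2). Write $d_i=c(\nu f_m(q_i),p_i)$.

Suppose that $Z=X$, and take $V=X$. No point is a center, so no point lies in $X_4(p)$ for all $p$. Thus $X_4(p)\ne X$ for general $p$. Also $\dim X_3(p)\le2$, since by (F2) a component of dimension $3$ would be one of finitely many fixed divisors. Together with (F1), this shows that $d_i+\dim N_i\ge5$ for all $i$. Then \eqref{eq:chi} gives $w(f_m)\ge5m-4$, a contradiction.

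So $\dim Z=3$. By (F1) we have $d_i\ge2$, and $N_i$ is the whole tangent space of $V$ when $d_i=2$. Fix $g\ge2$, and take $m$ so large that all summands of $f_m^*T_V$ have degree at least $g$. Let $\pi:C\to\PP^1$ be a hyperelliptic cover of genus $g$, unbranched over the $q_i$, and mark all $2m$ preimages. Then $H^1(\pi^*f_m^*T_V)=0$. Writing $E_{f_m}=\bigoplus_{j=1}^3\cO(a_j)$ with $a_j\ge-1$, we have
\[
H^1(C,\pi^*E_{f_m})^*=\bigoplus_{j=1}^3H^0(\PP^1,\cO(g-1-a_j)).
\]
This space has dimension at most $3(g+1)$.

Define the \emph{excess} to be the weight minus four times the number of marked points. For $f_m\circ\pi$ it is at most $0$, and forgetting a preimage of $q_i$ raises it by $4-d_i$. There are two cases.
\begin{itemize}
\item The number of indices with $d_i=2$ is unbounded as $m\to\infty$. Forget one preimage of each of $g+1$ such points $q_i$. This forces the polynomials above, which have degree at most $g$, to vanish at $g+1$ distinct points. So $H^1$ becomes zero, and the excess is at most $2(g+1)$.
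\item That number is at most a constant $R$, which is independent of $g$. By Lemma \ref{lemm:forget}, $H^1$ becomes zero after forgetting at most $3(g+1)$ points. The excess is then at most $3(g+1)+2R$.
\end{itemize}
By Lemma \ref{lemm:deform} the map deforms, with the same weight, to a general curve and general $b$. If $g$ is large, the excess is at most $4(g-1)-N_0$, and Lemma \ref{lemm:pad} applies.
\end{proof}

\section{Enumerativity above the threshold}

In this section we assume $\tau>n$ and prove Theorem \ref{theo:main}(1). We first bound the number of teeth, and then use Theorem \ref{theo:formula} to show that there are none. Put $\epsilon=\tau-n$, so that $\kappa=\tau/\epsilon=1+n/\epsilon$. Proposition \ref{prop:twosided} can be written as
\begin{equation}\label{eq:D}
D(t)\ge nt+\epsilon(t-n\kappa).
\end{equation}
For a map $f:C\to X$, let $t(f)$ be the number of indices with $f(q_i)\ne p_i$.

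\begin{lemm}\label{lemm:teeth}
Let $f:C\to X$ be a general member of a dominant family, with $w^0(f)\le n(m+a-1)$. Then $t(f)\le na/\epsilon+n\kappa^2$.
\end{lemm}

\begin{proof}
Let $D^0(m)$ be the least value of $w^0$ on maps $\PP^1\to X$ over a general point of $B_m(\PP^1)$. By Lemma \ref{lemm:degen}, the general member of a dominant family of any genus, with $t(f)=t$, satisfies
\begin{equation}\label{eq:split}
w^0(f)\ge D(t)+D^0(m-t).
\end{equation}

We claim that $D^0(m)\ge n(m-n\kappa-1)$, and argue by induction on $m$. The claim is trivial for $m\le n\kappa+1$. For larger $m$, take a dominant family realizing $D^0(m)$. If $t\ge n\kappa$, then $D(t)\ge nt$ by \eqref{eq:D}, and the claim follows from \eqref{eq:split} and induction. If $t<n\kappa$, then $m-t\ge1$, and Lemma \ref{lemm:vanishing}(2) and \eqref{eq:chi} give $\deg f\ge n(m-t-1)$. This proves the claim.

For the family in the statement we now have
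\[
n(m+a-1)\ge nt+\epsilon(t-n\kappa)+n(m-t-n\kappa-1).
\]
Hence $t\le n\kappa+(na+n^2\kappa)/\epsilon=na/\epsilon+n\kappa^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}(1)]
Fix any smooth curve $C$ of genus $g$, an integer $m\ge\kappa g+n\kappa^2+1$, and a general $b\in B_m(C)$. Call $f:C\to X$ \emph{admissible} if $w^0(f)\le n(m+g-1)$. By Lemma \ref{lemm:teeth} with $a=g$, a dominant family of admissible maps has $m-t(f)\ge g+1$. By Lemma \ref{lemm:vanishing}(2), every admissible map over $b$ therefore has $H^1(E_f)=0$. In particular, by \eqref{eq:chi},
\begin{equation}\label{eq:full}
\deg f=n(m+g-1)\quad\text{if $f$ is admissible and }t(f)=0 .
\end{equation}
We show that no admissible map has $t(f)>0$.

\textbf{Case 1: $g=0$.} Suppose that $f$ is admissible and $t(f)>0$. Forget one index $i$ with $f(q_i)=p_i$. The new bundle is $E_f(q_i)$, which is globally generated. Pull back by a cover $\PP^1\to\PP^1$ of degree $l$ and deform, as in the proof of Lemma \ref{lemm:cover}. The strata are preserved, so we obtain a dominant family with $l(m-1)$ marked points, with $w^0\le nl(m-1)$, and with $l\,t(f)$ indices off the diagonal. For large $l$ this contradicts Lemma \ref{lemm:teeth} with $a=1$.

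\textbf{Case 2: $g\ge1$.} Suppose there are admissible maps with $t(f)>0$, and choose one of least degree. Let $\alpha$ be its class, put $d_i=c_0(f(q_i),p_i)$, and let $Y_i$ be a component of $X_{d_i}(p_i)$ through $f(q_i)$.

Consider the space $M$ of Lemma \ref{lemm:positive}. The spine $f'$ of a member of $M$ is admissible by \eqref{eq:spine}. Since $\deg f'\le\deg f<n(m+g-1)$, \eqref{eq:full} shows that $t(f')>0$. By minimality $\deg f'=\deg f$, so no trees are attached. Lemma \ref{lemm:positive} now gives a nonzero genus $g$ invariant with insertions $[Y_1],\dots,[Y_m]$. Because $g\ge1$, none of the classes $[Y_i]$ is nilpotent.

By \eqref{eq:chi} and admissibility,
\[
\sum_i(d_i+\codim Y_i)\le w^0(f)-n(g-1)\le nm .
\]
An index with $d_i=0$ contributes exactly $n$. So there is an index with $d_i>0$ and $d_i+\codim Y_i\le n$. The quantum cohomology of $X$ is graded, with $Q^\alpha$ of complex degree $L\cdot\alpha$. Since $[Y_i]^{*j}\ne0$, it follows that $v([Y_i]^{*j})\le j\codim Y_i$ for all $j$. Thus $s([Y_i])\le\codim Y_i$ by \eqref{eq:slope}. Then \eqref{eq:upper} gives $\tau\le d_i+\codim Y_i\le n$, a contradiction.

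Finally, consider a stable map in the fiber of $\phi$ over $(C,b)$. Its spine $f$ is admissible by \eqref{eq:spine}, so $t(f)=0$. By \eqref{eq:full} the spine carries the whole degree, and the domain is $C$. Moreover $E_f=f^*T_X(-\sum q_i)$ has $H^1=0$ and $\chi=0$. So the map is unobstructed and $\phi$ is \'etale at it. The fiber is therefore finite and reduced, and the invariant is its cardinality.
\end{proof}

\begin{rema}
The proof does not need $C$ to be general. In the stated range the invariant counts maps from any smooth curve of genus $g$, provided that the $q_i$ and $p_i$ are general.
\end{rema}

\section{Fano threefolds}

In this section $n=3$. Note that planes and singular quadrics are cones.

\begin{lemm}\label{lemm:vertex}
Some point $x$ lies in $X_3(p)$ for general $p$ if and only if $X$ contains a visible cone.
\end{lemm}

\begin{proof}
A visible cone meets a conic through a general point $p$. Adding a line joins $p$ to the vertex.

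Conversely, suppose that $x\in X_3(p)$ for general $p$. Free curves of degree at most $3$ through $x$ sweep out a set of dimension at most $2$, so they miss $p$. Hence $x$ is joined to $p$ by a line through $x$ together with a free conic through $p$. By (F1), this conic meets the union of the lines through $x$ in a component of dimension $2$. That component is a visible cone.
\end{proof}

\begin{lemm}\label{lemm:surface}
Let $W\subset X$ be an irreducible surface that is not a plane, and let $V$ be the minimal resolution of its normalization. Then $G=K_V+2\nu^*L$ is nef. If $W$ is not a quadric either, there is $\eta>0$ such that $G\cdot f_*[\PP^1]\ge\eta j$ for every $j\ge0$ and every $f:\PP^1\to V$ for which all summands of $f^*T_V$ have degree at least $j$.
\end{lemm}

\begin{proof}
We use the cone and basepoint-free theorems \cite{KM}. A $G$-negative extremal ray is $K_V$-negative. It cannot be spanned by a $(-1)$-curve, on which $\nu^*L$ is positive by minimality of the resolution. It cannot be spanned by the fiber of a ruling, on which $\nu^*L$ is positive by bigness. The only other possibility is $(V,\nu^*L)=(\PP^2,\cO(1))$. Thus $G$ is nef, and hence semiample.

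If $G\equiv0$, then $-K_V$ is nef, big and divisible by $2$. So $V$ is $\PP^1\times\PP^1$ or $\mathbb F_2$, and $W$ is a quadric. Otherwise a pencil in some $|lG|$ gives a nonconstant rational function $\psi$ on $V$. A general deformation of $f$ sends $j+1$ fixed points of $\PP^1$ to general points of $V$. Its composite with $\psi$ takes general values at these points, so has degree at least $j/2$. We may take $\eta=1/(2l)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:threefold}]
\textbf{Upper bounds.} A visible cone gives $\tau\le3$ by Lemma \ref{lemm:vertex}. If $V$ is the normalization of a visible plane or smooth quadric, then by (F1) the pair $(2,P)$ is a type on $V$, where $P$ is the class of a point. On $\PP^2$ we have $P^{*3}=Q^2$, so $s(P)=2/3$. On $\PP^1\times\PP^1$ we have $P^{*2}=Q_1Q_2$, so $s(P)=1$. By \eqref{eq:upper}, $\tau\le8/3$ in case (1) and $\tau\le3$ in case (2).

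\textbf{Lower bounds.} Let $f$ be a general member of a dominant family of maps $\PP^1\to X$ that sweeps out $W$. Let $e=\deg f$. Let $m_2$, $m_3$ and $m_4$ be the numbers of indices for which $c(f(q_i),p_i)$ is $2$, is $3$, and is at least $4$. Then
\begin{equation}\label{eq:three}
w(f)\ge3m+e-m_2+m_4 .
\end{equation}
We apply Lemma \ref{lemm:vanishing}(1) and \eqref{eq:chi} on a resolution $V$ of $W$, writing $\alpha$ for the class of the lift of $f$. Note that $w^0(f)=w(f)$ if $W\ne X$.

\emph{Case $\dim W\le1$.} Here $m_2=0$ by (F1), so $w(f)\ge3m$.

\emph{Case $\dim W=2$.} If $m_2=0$, then again $w(f)\ge3m$. Otherwise $W$ is visible. Take $V$ as in Lemma \ref{lemm:surface}. By (F1), $\dim N_i=2$ at the $m_2$ indices where $c=2$, so $-K_V\cdot\alpha\ge2m_2-2$. If $W$ is a plane, this gives $3e\ge2m_2-2$, and so $w(f)\ge(8m-2)/3$. If not, Lemma \ref{lemm:surface} gives $e\ge m_2-1$, and so $w(f)\ge3m-1$.

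\emph{Case $W=X$.} By (F1) and (F2), an index with $f(q_i)\ne p_i$ has $c(f(q_i),p_i)+\dim N_i\ge4$. An index with $f(q_i)=p_i$ has $\dim N_i=3$. Therefore
\begin{equation}\label{eq:sweep}
w^0(f)\ge3m-3+t(f),\qquad w(f)\ge4m-3 .
\end{equation}

These bounds show that $\tau=8/3$ in case (1), that $\tau=3$ in case (2), and that $\tau\ge3$ in case (3). Part (1) now follows from Theorem \ref{theo:main}(2).

\textbf{Proof of (2).} In genus $0$, the spines of the stable maps in a general fiber of $\phi$ have $w^0\le3m-3$. By the bounds above, a dominant family of such spines sweeps out $X$ and has $t(f)=0$ and $H^1(E_f)=0$. Then $\deg f=3m-3$ by \eqref{eq:chi}. As at the end of the proof of Theorem \ref{theo:main}(1), the invariant is enumerative.

Let $g\ge1$. The following constructions extend \cite[Examples 4.5 and 4.6]{BLLRST}. Given a visible cone, contract $C$ to the vertex. Attach $m$ teeth, each consisting of a line and a conic, and $3(g-1)$ unmarked lines.

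Given a visible smooth quadric, take $m+g$ odd. On $\PP^1\times\PP^1$ we have $\mathsf e=4P$, so \eqref{eq:tqft} with $m$ point insertions equals $4^g(Q_1Q_2)^{(m+g-1)/2}$. Hence there is a stable map of degree $m+g-1$, with any prescribed stabilization, through any $m$ points of the quadric. Choose these points on conics through the $p_i$. Attach the conics and $2(g-1)$ unmarked lines.

In both cases the total degree is $3(m+g-1)$, so asymptotic enumerativity fails.

\textbf{Proof of (3).} Suppose that $\tau=3$. Let $Z$ be a center, and for large $m$ let $f$ be a map of weight at most $3m$ as in Proposition \ref{prop:center}(2). By \eqref{eq:sweep} we have $\dim Z\le2$, and by \eqref{eq:three} we have $e+m_4\le m_2$. If $Z$ is a surface, take $V$ to be the minimal resolution of its normalization. Lemma \ref{lemm:vertex} shows that $V_3(p)\ne V$ for general $p$, so $\dim N_i\ge1$ at the $m_3$ indices where $c=3$. Thus
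\begin{equation}\label{eq:last}
-K_V\cdot\alpha\ge2m_2+m_3-2 .
\end{equation}

If $m_2=0$, then $e=m_4=0$. So $f$ is constant and $m_3=m$, contradicting \eqref{eq:last}. Hence $Z$ is a visible surface, and by assumption it is neither a plane nor a quadric. Since $H^1(E_f)=0$, all summands of $f^*T_V$ have degree at least $m_2-1$. Lemma \ref{lemm:surface} and \eqref{eq:last} give
\[
2m_2-2m_4\ \ge\ 2e\ =\ G\cdot\alpha-K_V\cdot\alpha\ \ge\ \eta(m_2-1)+2m_2+m_3-2 .
\]
So $\eta m_2+m_3+2m_4\le2+\eta$, which is impossible for large $m$. Therefore $\tau>3$, and Theorem \ref{theo:main}(1) applies.
\end{proof}

\begin{exam}
Let $X$ be a smooth quartic threefold. It is covered by conics, and every surface in it is ample of degree at least $4$. So there are no planes or quadrics, and every cone is visible. All genus $0$ invariants of $X$ are therefore enumerative. In each positive genus, asymptotic enumerativity holds if and only if no point of $X$ lies on infinitely many lines.
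\end{exam}

\begin{exam}
Let $X$ be the blow-up of $\PP^3$ along a smooth plane cubic. The strict transform $W$ of the plane is a divisor of type E5, with Fujita invariant $3$. If $H$ is the pullback of the hyperplane class, then $-K_X=3H+W$, so every free curve has degree at least $3$. No surface is visible, and $X$ satisfies asymptotic enumerativity in every genus.
\end{exam}

\end{document}
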